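# Witnesses and covers: a short proof of positive completeness for Scott-open refinement types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riba and Donadille proved that their finitary refinement type system derives every positive judgement that holds in the Scott model. We give a short, self-contained proof. One induction on formulas shows that the truth of a positive formula at a point, and the failure of a negative one, always have a finite provable reason. The only difficult case is settled by König's lemma. The proof needs no prenex forms, no theory of spectral spaces and no soundness theorem. It uses two of the fourteen quantifier rules of the system, and it still works when the monotonicity conditions on quantifiers are dropped.

## 1. Introduction

Riba and Donadille [RD] refine the types of a λ-calculus with sums and recursive types by formulas of a polarised logic. Positive formulas can express least fixpoints, and negative formulas greatest fixpoints. Their main result is the following. Its terms are defined in §2.

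**Theorem 1 (Positive Completeness [RD]).** *Let Γ be a context of negative types and T a positive type. If Γ ⊢ M : T is sound, then it is derivable.*

**The known proof.** To my knowledge the only proof is that of [RD]. It adapts arguments given for infinitary systems by Bonsangue and Kok [BK] and by Riba and Kejikian [RK]. Its first part treats conjunctive formulas and essentially goes back to Abramsky [A]. Its second part reduces the theorem to the first, and rests on four ingredients:

1. a prenex form theorem, and two normal form lemmas for quantifier-free formulas;
2. well-filteredness of Scott domains, obtained from sobriety and the Hofmann–Mislove theorem, and the fact that positive formulas define open sets and negative formulas compact saturated sets;
3. monotonicity of formulas in iteration variables, and their continuity or cocontinuity in fixpoint variables;
4. soundness of deduction, which depends on 2 and 3 and ensures that the normal forms preserve meaning.

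**What is new.** Lemmas 5 and 6 below replace all four ingredients. Instead of transforming a formula into an equivalent one, we approximate it from one side, at one point. A quantifier is then handled by choosing an instance, and never has to be moved past another connective. This also strengthens the theorem in two ways.

- Of the fourteen deduction rules that mention quantifiers, only right-∃ and left-∀ are needed, at numerals. In particular, the rule (WF) expressing well-filteredness is never needed. For an infinitary system, [RK] showed that the analogous rule can be avoided for a class of specifications.
- The theorem holds without the monotonicity conditions that [RD] impose on quantified variables. In that generality their prenexing rules are unsound (§5).

The conjunctive part is proved in full in §3. There the ideas are those of [A], [AC, §10.5] and [RD], but one induction on depth (Lemma 3) replaces a normal form lemma, three inductions and an appeal to soundness. No result of [RD] is used. We assume only König's lemma and the textbook description of the model, (S1) and (S2) below.

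## 2. The system

### Types, terms and domains

Pure types are the closed expressions of the grammar

$$\tau ::= 1 \mid \tau\times\tau \mid \tau+\tau \mid \tau\to\tau \mid Y \mid \mathrm{rec}\,Y.\tau .$$

Terms are built from variables, ⟨⟩, pairs, projections, injections, case, abstraction, application, fold, unfold and fix. Every term is taken together with a typing in the usual pure system.

Each type $\tau$ denotes a Scott domain $D_\tau$, that is, a bounded-complete algebraic cpo. We have $D_1=\{\bot<\top\}$, and ⟨⟩ denotes $\top$. Products are cartesian, sums are disjoint unions with a new bottom, and arrows are spaces of continuous maps. Recursive types denote the canonical solutions, with inverse isomorphisms fold and unfold. A term denotes a continuous map $\llbracket M\rrbracket$. Case is strict in the term it examines, and fix is the least fixed point.

Write ${\uparrow}d=\{x : d\le x\}$. For finite (compact) $d$ and $e$, the step function $d\searrow e$ has value $e$ on ${\uparrow}d$ and $\bot$ elsewhere. We use these standard facts ([AC, §§1.4, 7.1], [AJ, §§3–5]).

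**(S1)** Existing finite joins of finite elements are finite. The finite elements of a product are the pairs of finite elements. Those of a sum are $\bot$ and the injections of finite elements. Those of a function space are the existing finite joins of step functions.

**(S2)** A type expression $\tau$ with free variables $\vec Y$ acts as a functor on Scott domains and embeddings, with $\tau(D_{\vec\sigma})=D_{\tau[\vec\sigma/\vec Y]}$. Embeddings preserve $\bot$, finiteness and existing joins. Products and sums act componentwise, and $(\tau_1\to\tau_2)(\vec h)$ sends $d\searrow e$ to $\tau_1(\vec h)(d)\searrow\tau_2(\vec h)(e)$.

For $\rho=\mathrm{rec}\,Z.\tau$, the domain $\rho(\vec A)$ is the colimit of the chain $E_0=\{\bot\}$, $E_{n+1}=\tau(\vec A,E_n)$, with embeddings $\iota_n:E_n\to\rho(\vec A)$. Each of its finite elements is $\iota_n(d)$ for some $n$ and some finite $d$. For embeddings $\vec h:\vec A\to\vec A'$, the maps $j_n=\rho(\vec h)\circ\iota_n$ satisfy $j_{n+1}=\mathrm{fold}\circ\tau(\vec h,j_n)$.

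Let $m$ range over $\pi_1,\pi_2,\mathrm{inj}_1,\mathrm{inj}_2,\mathrm{fold}$. Define $m\cdot d$ to be, respectively,

$$(d,\bot),\qquad(\bot,d),\qquad\mathrm{inj}_1 d,\qquad\mathrm{inj}_2 d,\qquad\mathrm{fold}\,d .$$

The *$m$-component* of $a$ is $\pi_i a$ for $m=\pi_i$, and $\mathrm{unfold}\,a$ for $m=\mathrm{fold}$. For $m=\mathrm{inj}_i$ it is the $b$ with $a=\mathrm{inj}_i b$, if there is one. Then

$$m\cdot d\le a\iff a\text{ has an $m$-component}\ge d,\qquad\quad (d\searrow e)\le f\iff e\le f(d).\tag{1}$$

### Formulas

Formulas are typed in the evident way and given by

$$\varphi::=\mathsf{true}\mid\mathsf{false}\mid\mathsf{unit}\mid\varphi\wedge\varphi\mid[m]\varphi\mid\varphi\Rightarrow\varphi\mid\varphi\vee\varphi\mid X\mid\mu^tX.\varphi\mid\nu^tX.\varphi\mid\exists i.\varphi\mid\forall i.\varphi .$$

Here $X$ is a fixpoint variable, $i$ is an iteration variable, and $t::=i\mid0\mid t+1$. The two sides of an implication contain no free fixpoint variables. Formulas built with the first six constructs only are *conjunctive*. The letters $\alpha,\beta,\gamma,\delta$ always denote conjunctive formulas.

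A formula is *positive* if each ∃ lies in the left side of an even number of implications, and each ∀ in the left side of an odd number. It is *negative* if the reverse holds. Quantifier-free formulas are both.

In [RD] the body of $\exists i$ must also be syntactically monotone in $i$, and that of $\forall i$ antitone. The reader may impose or omit these conditions. We never use them, and they are preserved by the substitutions of numerals and closed formulas that we make.

A closed formula of type $\tau$ denotes a set $\llbracket\varphi\rrbracket\subseteq D_\tau$. We write $a\models\varphi$ for membership.

- The propositional connectives have their usual meaning, quantifiers range over numerals, and $\llbracket\mathsf{unit}\rrbracket=\{\top\}\subseteq D_1$.
- $a\models[m]\varphi$ iff $a$ has an $m$-component and it satisfies $\varphi$.
- $f\models\psi\Rightarrow\varphi$ iff $f$ maps $\llbracket\psi\rrbracket$ into $\llbracket\varphi\rrbracket$.
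- A bounded iteration means the same as its *unfolding*. The unfoldings of $\mu^0X.\varphi$ and $\nu^0X.\varphi$ are $\mathsf{false}$ and $\mathsf{true}$. That of $\mu^{n+1}X.\varphi$ is $\varphi[\mu^nX.\varphi/X]$, and likewise for $\nu$.

### Deduction

An entailment $\psi\vdash\varphi$ relates formulas with a common type and polarity. We write $\equiv$ for entailment in both directions. We list only the rules that we use. Each is a rule of [RD, Figs. 4, 5] or an immediate combination of such rules. Index sets are finite and **may be empty**.

- **(L)** The laws of a bounded distributive lattice.
- **(M)** Each $[m]$ is monotone and commutes, up to $\equiv$, with binary conjunctions and finite disjunctions. If $m$ is not an injection, $\mathsf{true}\vdash[m]\mathsf{true}$. Also $[\mathrm{inj}_1]\varphi\wedge[\mathrm{inj}_2]\psi\vdash\mathsf{false}$.
- **(A1)** Implication is antitone on the left and monotone on the right.
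- **(A2)** $\bigwedge_j(\psi\Rightarrow\varphi_j)\vdash\psi\Rightarrow\bigwedge_j\varphi_j$ and $\bigwedge_j(\psi_j\Rightarrow\varphi)\vdash(\bigvee_j\psi_j)\Rightarrow\varphi$.
- **(A3)** If $\mathcal C(\delta)$, then $\delta\Rightarrow\bigvee_j\varphi_j\vdash\bigvee_j(\delta\Rightarrow\varphi_j)$.
- **(U)** A bounded iteration is equivalent to its unfolding.
- **(Q)** $\varphi[n/i]\vdash\exists i.\varphi$ and $\forall i.\psi\vdash\psi[n/i]$.

(We correct two evident misprints in [RD, Fig. 4]. The second left rule for ∧, and the second conjunct of the rule for a disjunction to the left of an implication, should have $\psi_2$ in place of $\psi_1$.)

Write $\alpha_J=\bigwedge_{j\in J}\alpha_j$. The consistency predicate $\mathcal C$ is generated by these rules.

- **(C1)** $\mathcal C(\mathsf{true})$ and $\mathcal C(\mathsf{unit})$. If $\mathcal C(\alpha)$ and $\alpha\vdash\beta$, then $\mathcal C(\beta)$.
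- **(C2)** If $\mathcal C(\alpha)$ and $\mathcal C(\beta)$, then $\mathcal C([\mathrm{fold}]\alpha)$, $\mathcal C([\mathrm{inj}_i]\alpha)$ and $\mathcal C([\pi_1]\alpha\wedge[\pi_2]\beta)$.
- **(C3)** Suppose $\mathcal C(\alpha_j)$ and $\mathcal C(\beta_j)$ for all $j\in I$, and that for each $J\subseteq I$ either $\alpha_J\vdash\mathsf{false}$ or $\mathcal C(\beta_J)$. Then $\mathcal C(\bigwedge_{j\in I}(\alpha_j\Rightarrow\beta_j))$.

### Typing

Refinement types are given by $T::=\tau\mid\{\tau\mid\varphi\}\mid T\times T\mid T\to T$, with $\varphi$ closed. Subtyping is a preorder. It contains entailment and is compatible with × and →, with the usual variances. It identifies

- $\tau$ with $\{\tau\mid\mathsf{true}\}$,
- $\{\sigma\mid\psi\}\times\{\tau\mid\varphi\}$ with $\{\sigma\times\tau\mid[\pi_1]\psi\wedge[\pi_2]\varphi\}$,
- $\{\sigma\mid\psi\}\to\{\tau\mid\varphi\}$ with $\{\sigma\to\tau\mid\psi\Rightarrow\varphi\}$.

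By definition, identified types have the same denotation and polarity. Rewriting from the inside out, we may therefore assume that every type in a judgement has the form $\{\tau\mid\varphi\}$. We abbreviate this type to $\varphi$.

A judgement $x_1:\psi_1,\dots,x_k:\psi_k\vdash M:\varphi$ is *sound* if its underlying pure judgement is derivable and $\llbracket M\rrbracket$ maps $\prod_i\llbracket\psi_i\rrbracket$ into $\llbracket\varphi\rrbracket$.

With these identifications, [RD, Fig. 7] provides the following rules. We omit pure typing premises and unchanged parts of the context.

| Rule | Premises | Conclusion |
|---|---|---|
| (var), (unit) | none | $x:\varphi\vdash x:\varphi$, and $\langle\rangle:\mathsf{unit}$ |
| (∧) | $M:\varphi_j$ for all $j$ | $M:\bigwedge_j\varphi_j$ |
| (∨) | $x:\psi_j\vdash M:\varphi$ for all $j$ | $x:\bigvee_j\psi_j\vdash M:\varphi$ |
| (pair) | $N_i:\varphi$ | $\langle N_1,N_2\rangle:[\pi_i]\varphi$ |
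| (in) | $N:\varphi$ | $m\,N:[m]\varphi$, for $m=\mathrm{inj}_i,\mathrm{fold}$ |
| (out) | $N:[\pi_i]\varphi$, resp. $N:[\mathrm{fold}]\varphi$ | $\pi_iN:\varphi$, resp. $\mathrm{unfold}\,N:\varphi$ |
| (λ) | $y:\psi\vdash N:\varphi$ | $\lambda y.N:\psi\Rightarrow\varphi$ |
| (app) | $N:\psi\Rightarrow\varphi$ and $P:\psi$ | $NP:\varphi$ |
| (case) | $N:[\mathrm{inj}_i]\psi$ and $y_i:\psi\vdash N_i:\varphi$, for one $i$ | $\mathrm{case}\,N\,[y_1\mapsto N_1,\,y_2\mapsto N_2]:\varphi$ |
| (fix) | $\mathrm{fix}\,y.N:\psi$ and $y:\psi\vdash N:\varphi$ | $\mathrm{fix}\,y.N:\varphi$ |

Finally, the rule (sub) strengthens hypotheses and weakens the conclusion along subtyping.

## 3. Finite elements as formulas

We have $\llbracket\mathsf{true}\rrbracket={\uparrow}\bot$ and $\llbracket\mathsf{unit}\rrbracket={\uparrow}\top$. If $\llbracket\alpha\rrbracket={\uparrow}d$ and $\llbracket\beta\rrbracket={\uparrow}e$ with $d,e$ finite, then (1) and bounded completeness give

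$$\llbracket[m]\alpha\rrbracket={\uparrow}(m\cdot d),\qquad\llbracket\alpha\Rightarrow\beta\rrbracket={\uparrow}(d\searrow e),\qquad\llbracket\alpha\wedge\beta\rrbracket={\uparrow}(d\sqcup e).\tag{2}$$

The last set is read as empty if the join does not exist.

**Lemma 2.** *The nonempty sets denoted by conjunctive formulas are exactly the sets ${\uparrow}d$ with $d$ finite.*

*Proof.* Each conjunctive formula denotes $\emptyset$ or such a set, by induction using (2). Indeed, if an immediate subformula is unsatisfiable, the formula denotes $\emptyset$ or ${\uparrow}\bot$.

Conversely, call a finite $d$ *definable* if a conjunctive formula denotes ${\uparrow}d$. Call an embedding into some $D_\sigma$ definable if it sends finite elements to definable ones. We show by induction on the type expression $\tau$ that $\tau(\vec h)$ is definable whenever all the $h_i$ are.

For a variable this is the hypothesis. For $1,\times,+,\to$ it follows from (S1), (S2) and (2), since definable elements include $\bot,\top$ and are closed under $d\mapsto m\cdot d$, step functions and existing finite joins.

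Let $\rho=\mathrm{rec}\,Z.\tau$, with $j_n$ as in (S2). The map $j_0$ is definable, as its only value is $\bot$. If $j_n$ is definable, so is $\tau(\vec h,j_n)$ by the induction hypothesis, and hence so is $j_{n+1}$ by (2). Every finite element comes from a finite element of some $E_n$, so $\rho(\vec h)$ is definable.

For closed $\tau$, the statement says that the identity of $D_\tau$ is definable. ∎

**Lemma 3.** *(a) If $\delta$ is satisfiable, then $\mathcal C(\delta)$. (b) If $\llbracket\delta\rrbracket\subseteq\llbracket\gamma\rrbracket$, then $\delta\vdash\gamma$.*

*Proof.* We prove both claims, at all types, by induction on a bound $n$ for the depths of $\delta$ and $\gamma$. Depth counts nested modalities and implications only.

Call $\mathsf{false}$, $\mathsf{unit}$, $[m]\alpha$ and $\alpha\Rightarrow\beta$ *atoms*. By (L), we may assume that $\gamma$ is an atom and that $\delta$ is a conjunction of atoms other than $\mathsf{false}$. Each rewriting of $\delta$ below preserves both its denotation and its $\equiv$-class, so it is harmless by (C1).

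If $n=0$, then $\delta$ reduces to $\mathsf{true}$ or $\mathsf{unit}$, and $\gamma$ is $\mathsf{false}$ or $\mathsf{unit}$. Both claims are clear. This also covers type $1$. Let $n>0$.

*Products, sums and recursive types.* Two cases at a sum type are immediate. If $\delta=\mathsf{true}$, then $\mathcal C(\delta)$ holds and the inclusion in (b) fails at $\bot$. If both injections head conjuncts of $\delta$, then $\delta$ is unsatisfiable and $\delta\vdash\mathsf{false}$.

In all other cases, (M) rewrites $\delta$ as

$$[\pi_1]\alpha_1\wedge[\pi_2]\alpha_2,\qquad[\mathrm{inj}_i]\alpha\qquad\text{or}\qquad[\mathrm{fold}]\alpha,$$

with bodies of depth less than $n$. If some body is unsatisfiable, it entails $\mathsf{false}$ by induction. Then $\delta$ is unsatisfiable and $\delta\vdash\mathsf{false}$.

Otherwise, induction and (C2) give $\mathcal C(\delta)$. The inclusion in (b) then forces $\gamma=[m]\beta$, where $\delta$ has a conjunct $[m]\alpha$ with $\llbracket\alpha\rrbracket\subseteq\llbracket\beta\rrbracket$. By induction $\alpha\vdash\beta$, so $\delta\vdash\gamma$.

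*Function types.* If $\alpha$ is unsatisfiable and of depth less than $n$, then $\mathsf{true}\vdash\alpha\Rightarrow\beta$ by induction, (A2) and (A1). So we may assume that $\delta=\bigwedge_{j\in I}(\alpha_j\Rightarrow\beta_j)$ with every $\alpha_j$ satisfiable. We may also assume that $\gamma$ is $\mathsf{false}$ or an implication with satisfiable left side. By (A1) and (A2),

$$\delta\vdash\alpha_J\Rightarrow\beta_J\qquad\text{for every }J\subseteq I.$$

Suppose that for some $J$ the formula $\alpha_J$ is satisfiable and $\beta_J$ is not. Then $\delta$ is unsatisfiable. By induction, $\mathcal C(\alpha_J)$ and $\beta_J\vdash\mathsf{false}$. Hence $\delta\vdash\alpha_J\Rightarrow\mathsf{false}\vdash\mathsf{false}$ by (A3), and we are done.

Otherwise, induction supplies all premises of (C3), which proves (a). For (b), put $J(x)=\{j : x\models\alpha_j\}$. Since $x\models\alpha_{J(x)}$, the formula $\beta_{J(x)}$ is satisfiable. By Lemma 2 we can define $f$ by

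$${\uparrow}f(x)=\llbracket\beta_{J(x)}\rrbracket .$$

Again by Lemma 2, $J(x)$ increases with $x$, and its value at the join of a directed set is attained at a member of that set. So $f$ is continuous, and clearly $f\models\delta$.

Thus $f\models\gamma$, so $\gamma$ is some $\alpha\Rightarrow\beta$ with $\llbracket\alpha\rrbracket={\uparrow}d$. For $J=J(d)$ we have $\llbracket\alpha\rrbracket\subseteq\llbracket\alpha_J\rrbracket$ and $\llbracket\beta_J\rrbracket={\uparrow}f(d)\subseteq\llbracket\beta\rrbracket$. By induction and (A1), $\delta\vdash\alpha_J\Rightarrow\beta_J\vdash\alpha\Rightarrow\beta$. ∎

For each finite $d$, choose a conjunctive formula $\hat d$ denoting ${\uparrow}d$. In particular, each $D_\tau$ has countably many finite elements. Lemma 3 gives $\mathcal C(\hat d)$, gives $\hat e\vdash\hat d$ when $d\le e$, and makes the identities above provable:

$$\hat\bot\equiv\mathsf{true},\quad\hat\top\equiv\mathsf{unit},\quad[m]\hat d\equiv\widehat{m\cdot d},\quad(\hat d\Rightarrow\hat e)\equiv\widehat{d\searrow e},\quad\hat d\wedge\hat e\equiv\widehat{d\sqcup e}.\tag{3}$$

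The last formula is read as $\mathsf{false}$ if the join does not exist.

**Lemma 4.** *If $d,e_1,\dots,e_k$ are finite and $d\le\llbracket M\rrbracket(\vec e)$, then $x_1:\hat e_1,\dots,x_k:\hat e_k\vdash M:\hat d$ is derivable.*

*Proof.* Induct on the pure typing of $M$, using (3) and (sub) silently. By (∧), the elements $d$ for which $M:\hat d$ is derivable include $\bot$ and are closed under existing finite joins. So assume $d\ne\bot$. By algebraicity:

(∗) If $g$ is continuous and $d\le g(z)$, then $d\le g(a)$ for some finite $a\le z$.

- *$M=x_i$ or ⟨⟩.* Here $d\le e_i$ or $d=\top$. Use (var) or (unit).
- *$M=\langle N_1,N_2\rangle$.* Here $d=\pi_1\cdot d_1\sqcup\pi_2\cdot d_2$ with finite $d_i\le\llbracket N_i\rrbracket(\vec e)$. Use induction and (pair).
- *$M=m\,N$, with $m$ an injection or fold.* Here $d=m\cdot a$ with finite $a\le\llbracket N\rrbracket(\vec e)$. Use induction and (in).
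- *$M=\pi_iN$ or $\mathrm{unfold}\,N$.* Here $m\cdot d\le\llbracket N\rrbracket(\vec e)$, for $m=\pi_i$ or fold respectively. Use induction and (out).
- *$M=\lambda y.N$.* Here $d$ is a finite join of steps $a\searrow b$, each with $b\le\llbracket N\rrbracket(\vec e,a)$. Use induction and (λ).
- *$M=NP$.* By (∗) and (1), some finite $a\le\llbracket P\rrbracket(\vec e)$ has $(a\searrow d)\le\llbracket N\rrbracket(\vec e)$. Use induction and (app).
- *$M$ is a case on $N$.* As $d\ne\bot$, we have $\llbracket N\rrbracket(\vec e)=\mathrm{inj}_iz$ for some $i$ and $z$. By (∗), $d\le\llbracket N_i\rrbracket(\vec e,a)$ for some finite $a\le z$. Induction gives $N:[\mathrm{inj}_i]\hat a$ and $y_i:\hat a\vdash N_i:\hat d$. Use (case).
- *$M=\mathrm{fix}\,y.N$.* Put $g=\llbracket N\rrbracket(\vec e,-)$. Then $d\le g^n(\bot)$ for some $n$, and we use an inner induction on $n$. The case $n=0$ is $d=\bot$. If $n>0$, then (∗) gives a finite $a\le g^{n-1}(\bot)$ with $d\le g(a)$. The inner hypothesis gives $M:\hat a$, and the outer one gives $y:\hat a\vdash N:\hat d$. Use (fix). ∎

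## 4. Witnesses and covers

A *witness* for a closed positive formula $\varphi$ is a finite element $d$ with $\hat d\vdash\varphi$.

A *cover* of a closed negative formula $\psi$ is a finite set $F$ of finite elements with $\psi\vdash\hat F$, where $\hat F=\bigvee_{d\in F}\hat d$. The set $F$ *misses* a point $a$ if no element of $F$ is below $a$.

We shall prove that all closed positive $\varphi$ and all closed negative $\psi$ have the following properties.

> **(P)** Every $a\models\varphi$ lies above a witness for $\varphi$.
>
> **(N)** Every $a\not\models\psi$ is missed by a cover of $\psi$.

The next lemma serves both for the implication case and for the theorem itself.

**Lemma 5.** *Let $\psi_1,\dots,\psi_k$ have (N) and let $\varphi$ have (P). Let $f$ be a continuous map sending $\prod_i\llbracket\psi_i\rrbracket$ into $\llbracket\varphi\rrbracket$. Then there are covers $F_i$ of $\psi_i$ such that, for every $\vec d\in\prod_iF_i$, the value $f(\vec d)$ lies above a witness for $\varphi$.*

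*Proof.* Call a point $x$ of the product domain *bad* if $f(x)$ lies above no witness for $\varphi$. Points below a bad point are bad. The join of a chain of bad points is bad, because $f$ is continuous and witnesses are finite.

Call a product $\prod_iF_i$ of covers of the $\psi_i$ a *box*. Suppose, for a contradiction, that every box contains a bad point.

The set $\{\bot\}$ covers every negative formula. If $F$ and $G$ cover a formula, then by (L) and (3) so does

$$F\sqcup G=\{d\sqcup e : d\in F,\ e\in G,\text{ and the join exists}\}.$$

Joins in a product are componentwise, so boxes are closed under $\sqcup$ too. There are countably many boxes. List them as $B_1,B_2,\dots$, with repetitions allowed.

Consider the sequences $(b_1,\dots,b_n)\in B_1\times\dots\times B_n$ whose join exists and is bad. They form a finitely branching tree. It has a node at each level $n$, because the box $B_1\sqcup\dots\sqcup B_n$ contains a bad point. By König's lemma it has an infinite branch. The join $a=(a_1,\dots,a_k)$ of this branch is bad, and lies above an element of every box.

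No cover of $\psi_i$ misses $a_i$, since any such cover extends to a box by putting $\{\bot\}$ in the other coordinates. By (N), $a_i\models\psi_i$ for each $i$. Hence $f(a)\models\varphi$. By (P), $a$ is not bad, a contradiction. ∎

This is the proof's compactness step. It is an elementary countable form of a familiar use of Rudin's lemma (see [HK]), applied here to provable covers.

**Lemma 6.** *Every closed positive formula has (P). Every closed negative formula has (N).*

*Proof.* We use structural induction on possibly open formulas, for both polarities at once. The claim is that every *instance* of a positive formula has (P), and every instance of a negative formula has (N). An instance replaces free iteration variables by numerals. It replaces free fixpoint variables by closed formulas of the polarity under consideration that have the corresponding property.

The case of a fixpoint variable holds by definition. The sides of an implication have no free fixpoint variables, so the induction hypothesis applies to them despite the change of polarity. Below, we suppress the substitution.

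*Constants.* For (P), $\bot$ is a witness for $\mathsf{true}$, $\top$ is a witness for $\mathsf{unit}$, and $\mathsf{false}$ is vacuous. For (N), use the cover $\emptyset$ of $\mathsf{false}$ and the cover $\{\top\}$ of $\mathsf{unit}$. The case of $\mathsf{true}$ is vacuous.

*(P) for ∨ and ∃.* The point $a$ satisfies some disjunct or numerical instance. A witness for it below $a$ is a witness for the whole formula, by (L) or (Q).

*(N) for ∧ and ∀.* The point $a$ fails some conjunct or numerical instance. A cover of it that misses $a$ is a cover of the whole formula, by (L) or (Q).

*(P) for ∧.* Take witnesses below $a$ for the two conjuncts. Their join exists, lies below $a$, and is a witness by (3).

*(N) for ∨.* Take covers of the two disjuncts that miss $a$, and form their union.

*Modalities.* By (M) and (3), the map $d\mapsto m\cdot d$ sends witnesses for $\varphi$ to witnesses for $[m]\varphi$, and covers of $\psi$ to covers of $[m]\psi$. If $a$ has an $m$-component, apply the induction hypothesis to that component and use (1). If it has none, then (P) is vacuous at $a$, and the cover $\{m\cdot\bot\}$ misses $a$.

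*Bounded iteration.* For $\mu^nX.\theta$ and $\nu^nX.\theta$, use an inner induction on $n$. Each has the same denotation as its unfolding and is equivalent to it by (U). For $n=0$ the unfolding is a constant. For $n>0$ it is an instance of $\theta$, by the inner hypothesis, so the outer hypothesis applies.

*(N) for implication.* Let $f\not\models\varphi\Rightarrow\psi$. Choose $x\models\varphi$ with $f(x)\not\models\psi$. By induction there are a witness $d\le x$ for $\varphi$ and a cover $F$ of $\psi$ that misses $f(x)$. By (A1), (A3) and (3),

$$\varphi\Rightarrow\psi\ \vdash\ \hat d\Rightarrow\hat F\ \vdash\ \bigvee_{e\in F}\widehat{d\searrow e}.$$

The cover $\{d\searrow e : e\in F\}$ misses $f$, because $(d\searrow e)\le f$ would give $e\le f(d)\le f(x)$.

*(P) for implication.* Let $f\models\psi\Rightarrow\varphi$. By induction, Lemma 5 applies with $k=1$. It gives a cover $F$ of $\psi$ and, for each $d\in F$, a witness $e_d\le f(d)$ for $\varphi$. The steps $d\searrow e_d$ lie below $f$, so they have a join $g\le f$, which is finite. By (3), (A1) and (A2),

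$$\hat g\ \vdash\ \bigwedge_{d\in F}(\hat d\Rightarrow\widehat{e_d})\ \vdash\ \bigwedge_{d\in F}(\hat d\Rightarrow\varphi)\ \vdash\ \hat F\Rightarrow\varphi\ \vdash\ \psi\Rightarrow\varphi .$$

So $g$ is a witness below $f$. ∎

**Proof of Theorem 1.** As explained in §2, we may take the sound judgement to be

$$x_1:\psi_1,\dots,x_k:\psi_k\vdash M:\varphi,$$

with the $\psi_i$ negative and $\varphi$ positive. By Lemma 6, we can apply Lemma 5 to $f=\llbracket M\rrbracket$. Let $F_1,\dots,F_k$ be the resulting covers.

For each $\vec d\in\prod_iF_i$ there is a finite $e\le\llbracket M\rrbracket(\vec d)$ with $\hat e\vdash\varphi$. Lemma 4 and (sub) derive

$$x_1:\hat d_1,\dots,x_k:\hat d_k\vdash M:\varphi .$$

Applying (∨) to each variable in turn gives $x_1:\hat F_1,\dots,x_k:\hat F_k\vdash M:\varphi$. This includes the case where some $F_i$ is empty. Since $\psi_i\vdash\hat F_i$, the rule (sub) finishes the derivation. ∎

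## 5. The two strengthenings

The derivation just built uses only the rules of §2, so its only quantifier rules are the two in (Q). The other twelve quantifier rules of [RD] are unnecessary for positive completeness.

The proof also never uses monotonicity in iteration variables. For an example of what this allows, work at the type $\mathrm{rec}\,Y.\,1+Y$ of natural numbers and put

$$\mathsf{zero}=[\mathrm{fold}][\mathrm{inj}_1]\mathsf{unit},\qquad S\varphi=[\mathrm{fold}][\mathrm{inj}_2]\varphi,\qquad A(i)=\big(\mu^{i+1}X.\,\mathsf{zero}\vee SX\big)\wedge\big(\nu^iX.\,SX\big).$$

Then $A(n)$ holds exactly at the numeral $n$. Let $\theta(i,j)=[\pi_1]A(i)\wedge[\pi_2]A(j)$. The formula $\exists i.\,\theta(i,i)$ describes the pairs of equal numerals. It violates the side conditions of [RD], but our proof covers it. Their merging rule $\exists i.\exists j.\,\theta(i,j)\vdash\exists i.\,\theta(i,i)$, used to obtain prenex forms, is unsound here.

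By contrast, the rules of §2 remain sound for the larger language. This follows by induction on derivations, reading $\mathcal C(\delta)$ as "$\delta$ is satisfiable". Only (C3) and (A3) are not immediate from the definitions. For (C3), the function $f$ built in Lemma 3 satisfies the conclusion. For (A3), we have $\llbracket\delta\rrbracket={\uparrow}d$ by Lemma 2. Every connective preserves upward closure, so $f\models\delta\Rightarrow\varphi$ holds exactly when $f(d)\models\varphi$, and the rule follows.

Thus, with or without the monotonicity conditions, the rules of §2 derive exactly the sound judgements among those with negative context and positive type.
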